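\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\Top}{\mathsf{Top}_*}
\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Opc}{\mathsf{Op}^{\mathrm{cn}}}
\newcommand{\Mk}{\mathsf{Mk}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Id}{\mathtt{Id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbf{Z}}
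\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Oi}{\Omega^{\infty}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Free}{Free}

\title[Operad structures on the derivatives of the identity]{On the natural operad structures of the Goodwillie derivatives of the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the operad structures on the derivatives of the identity in $\cO$-algebras that are natural in the spectral operad $\cO$. We show that (i) each is the levelwise smash product of $\cO$ with a single operad, its value at the commutative operad; (ii) it is equivalent to $\cO$ exactly when it satisfies one instance of the chain rule, which can be tested on $\pi_0$ of that value; and (iii) it extends in exactly one way to the derivatives of the identity in all pointed compactly generated $\infty$-categories. No connectivity hypothesis is needed.

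The proofs rest on a computation of natural operations on these derivatives, and on the acyclicity of a Hochschild complex attached to a tree.
\end{abstract}

\maketitle

\section{Introduction}

The Goodwillie derivatives $\partial_*\Id_\C$ of the identity functor on a pointed homotopy theory $\C$ form an operad, and there are now several constructions of such a structure. Ching gave one for based spaces \cite{Ch1} and another using Day convolution \cite{Ch2}. Blans and Blom obtained one from their chain rule \cite{BB1}.

When $\C=\Alg_\cO$ is the category of algebras over an operad $\cO$ in spectra, the underlying symmetric sequence is that of $\cO$ (\cite{Pe}, see also \cite{HH}), and Arone--Ching \cite{AC1} expected the two to agree as operads. Clark \cite[Theorem 1.1]{Cl} constructed a natural homotopy coherent operad structure and proved it equivalent to $\cO$, assuming that $\cO[0]=*$ and that each $\cO[n]$ is $(-1)$-connected. Ching \cite{Ch2} proved a Morita equivalence for his construction. Blans and Blom \cite[Theorem 5.7]{BB2} proved an equivalence for theirs when $\cO[1]$ is the unit, without connectivity and over any stable presentable base.

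Each of these theorems concerns one construction. Our main theorem concerns all of them at once. Let $\Op$ be the $\infty$-category of operads in spectra with $\cO[0]=*$, and let $\Opc\subset\Op$ consist of those with $(-1)$-connected terms. A \emph{natural operad structure} on $\partial_*\Id_{\Alg_\cO}$ is any functor $D$ from $\Op$ (or from $\Opc$) to $\Op$ whose underlying symmetric sequence is naturally equivalent to $\partial_*\Id_{\Alg_\cO}$. Write $\Com$ for the nonunital commutative operad, $I$ for the initial operad, and $\cE\wedge\cO$ for the levelwise smash product.

\begin{theorem}\label{main}
Let $D$ be a natural operad structure on $\partial_*\Id_{\Alg_\cO}$, defined on $\Op$ or only on $\Opc$, and put $\cE=D(\Com)$.
\begin{enumerate}[label=(\alph*)]
\item There is a natural equivalence of operads $D(\cO)\simeq\cE\wedge\cO$. Moreover, $D\mapsto D(\Com)$ is an equivalence from the $\infty$-category of natural operad structures to that of operads whose underlying symmetric sequence is equivalent to $\Com$.
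\item The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $D(\cO)$ is naturally equivalent to $\cO$;
\item the operad $\pi_0\cE$ is generated by its binary operations;
\item $D$ satisfies the chain rule for $\Si\Oi$, that is, $\partial_n(\Si\Oi)\simeq(I\circ_{D(\cO)}I)[n]$ as spectra for all $n$ whenever $\cO[1]\simeq S$.
\end{enumerate}
\item $D$ extends, uniquely up to contractible choice, to an operad structure on $\partial_*\Id_\C$ which is natural in the pointed compactly generated $\infty$-category $\C$, marked by a compact object as in Section \ref{marked}.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections \ref{pfa}, \ref{pfb} and \ref{pfc}.

\subsection{Remark on Theorem \ref{main}}
Nothing is assumed about how $D$ is built, and $D$ need not be invertible. Part (a) shows that the conclusion of Clark's theorem holds for a given natural construction, for all $\cO$, as soon as it holds for $\Com$. Part (b) reduces that case to a check on $\pi_0$. Some such check is necessary, since there are infinitely many natural structures (Example \ref{twists}). It is also necessary that $\cO[1]$ be allowed to vary (Example \ref{sharp}).

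Clark \cite[\S1.2]{Cl} asks that a satisfactory construction extend to other homotopy theories and recover Ching's operad for based spaces. Part (c) shows that the first demand is automatically met, and in only one way. In particular, there is a unique natural operad structure on $\partial_*\Id_\C$ that extends $\cO$. Its construction here uses no chain rule and no previously known operad structure on derivatives. Corollary \ref{BB} identifies it with the structure given by the lax monoidal functor of Blans--Blom, and so gives the second demand.

We do not classify the bimodule structures on the derivatives of other functors, and we treat the derivatives of $\Id_\C$ at one marked object at a time.

\subsection{Outline of the argument}
We first show that every natural multilinear operation on the spectra $\cO[n]$ is a linear combination of compositions along trees. For operations of the arities that occur in an operad, we show that the same is true of the spectra $\partial_n\Id_\C$. This gives (c).

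For (a), an argument with matrix algebras shows that $D(\cO)[1]$ acts on $D(\cO)[n]$ in the standard way up to homotopy. A Hochschild complex of trees is acyclic, and this makes the identification coherent. The same complex shows that an operation which is linear over $\cO[1]$ is a multiple of the standard composition. These multiples assemble into $\cE$.

Several ingredients are borrowed. Lemma \ref{formal}(ii) is a form of Pirashvili's vanishing lemma \cite{Pi}. The right adjoint to differentiation in Lemma \ref{right} is due to Arone--Ching \cite{AC2}, and natural transformations between derivatives underlie Ching's construction \cite{Ch2}. For the tree without vertices, Lemma \ref{acyclic} is a version of Markl's theorem that the ``soul'' of Hochschild cohomology is trivial \cite{Ma}. Related rigidity theorems are proved in \cite{AGG} for $\infty$-operads in spaces and in \cite{DK} for the pre-Lie operad.

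\subsection{Organization of paper}
Sections 2 and 3 compute natural operations, on operads and on derivatives respectively. Section 4 treats the action of unary operations up to homotopy, and Section 5 treats it coherently. Section 6 contains the proof of Theorem \ref{main} and the examples.

\section{Operads of spectra and their natural operations}

We work with $\infty$-categories, and all limits, colimits and relative products are derived. We write $\Spt$ for spectra, $S$ for the sphere and $\Top$ for based spaces. For functors with values in $\Spt$, smash products are pointwise and $\Nat$ is the spectrum of natural transformations, formed in a larger universe if necessary.

\subsection{Operads and trees}
For $n_1,\dots,n_k,N\geq1$, let $\Tree(n_1,\dots,n_k;N)$ be the set of isomorphism classes of rooted trees with $k$ numbered vertices and $N$ numbered leaves, the $i$-th vertex having $n_i$ numbered inputs. It is empty unless
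\begin{equation}\label{weight}
N-1=\textstyle\sum_i(n_i-1).
\end{equation}
Substitution makes $\Tree$ a colored operad, and $\Op$ is its $\infty$-category of algebras in $\Spt$. For this description and its comparison with monoids for the composition product $\circ$, see \cite{BM,CH,Ha}. Let $U_n\colon\Op\to\Spt$ be the functor $\cO\mapsto\cO[n]$, and let $U$ be the identity of $\Op$, viewed as an operad in $\Fun(\Op,\Spt)$.

\begin{definition}
Let $X$ be a functor from an $\infty$-category $\mathcal B$ to symmetric sequences. A \emph{natural operad structure on $X$} is a functor $\mathcal B\to\Op$ whose underlying symmetric sequence is naturally equivalent to $X$. These form a full subcategory of $\Fun(\mathcal B,\Op)$.
\end{definition}

\begin{lemma}\label{formal}
\begin{enumerate}[label=(\roman*)]
\item If $\ell$ is left adjoint to $r$, then $\Nat(P\circ r,G)\simeq\Nat(P,G\circ\ell)$.
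\item Let $\mathcal B$ be pointed with finite products, and let $P\colon\mathcal B^k\to\Spt$ preserve finite products in each variable. Then $\Nat(P,G)\simeq*$ if $G$ is independent of some variable. The same holds if $G=G_1\wedge G_2\wedge H$, where $H$ is arbitrary and, for some $i$, both $G_1$ and $G_2$ vanish when the $i$-th variable is $*$.
\item The functor $(A_1,\dots,A_k)\mapsto A_1\wedge\dots\wedge A_k$, on spectra or on connective spectra, has endomorphism spectrum $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Precomposition with $r$ is left adjoint to precomposition with $\ell$, which is (i).

For (ii), take an end over the other variables to reduce to $k=1$. If $G$ is constant, use $\operatorname{colim}P\simeq P(*)\simeq*$. Otherwise put $B(X,Y)=G_1(X)\wedge G_2(Y)\wedge H(Y)$. The diagonal is left adjoint to the product, and $X\mapsto(X,*)$ is left adjoint to the first projection. So (i) gives
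\[
\Nat(P,G)\simeq\Nat(P\circ\mathrm{pr}_1\vee P\circ\mathrm{pr}_2,B)\simeq\Nat(P,B(-,*))\times\Nat(P,B(*,-))\simeq*.
\]

For (iii), functors to $\Spt$ that preserve colimits in each variable are determined by their value at $(S,\dots,S)$.
\end{proof}

\begin{proposition}\label{ops}
On $\Op$, and also on $\Opc$, composition along trees gives an equivalence
\[
\Si_+\Tree(n_1,\dots,n_k;N)\xrightarrow{\ \sim\ }\Nat(U_{n_1}\wedge\dots\wedge U_{n_k},U_N).
\]
\end{proposition}

\begin{proof}
The functor $\cO\mapsto(\cO[n_1],\dots,\cO[n_k])$ has a left adjoint $A\mapsto\cO_A$, the free operad on spectra $A_i$ in arities $n_i$. It preserves connectivity. By Lemma \ref{formal}(i), the target is $\Nat(A_1\wedge\dots\wedge A_k,\cO_A[N])$.

The spectrum $\cO_A[N]$ is a wedge of monomials in the $A_i$, indexed by trees with numbered inputs and leaves whose vertices are labelled by $\{1,\dots,k\}$. Such trees have no automorphisms, since every vertex has an input. Split this wedge into finitely many parts, according to whether each $A_i$ occurs zero times, once, or at least twice. By Lemma \ref{formal}(ii), only the part in which each $A_i$ occurs once contributes. That part is indexed by $\Tree(n_1,\dots,n_k;N)$, and Lemma \ref{formal}(iii) applies.
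\end{proof}

\begin{proposition}\label{restrict}
Let $X$ be a functor from $\mathcal B$ to symmetric sequences, and let $j\colon\mathcal B'\to\mathcal B$. Suppose that restriction along $j$ is an equivalence on $\Nat(X_{n_1}\wedge\dots\wedge X_{n_k},X_N)$ whenever \eqref{weight} holds. Then it is an equivalence from natural operad structures on $X$ to natural operad structures on $X\circ j$.
\end{proposition}

\begin{proof}
In the product of the $\infty$-operads $\Tree$ and $\Fun(\mathcal B,\Spt)$, consider the full suboperad on the pairs $(n,Y)$ with $Y\simeq X_n$. Its sections over $\Tree$ are the functors $\mathcal B\to\Op$ with $n$-th term equivalent to $X_n$ for all $n$. Its spaces of operations are
\[
\Tree(n_1,\dots,n_k;N)\times\Oi\Nat(X_{n_1}\wedge\dots\wedge X_{n_k},X_N),
\]
and these are empty unless \eqref{weight} holds. So restriction is an equivalence onto the corresponding $\infty$-operad for $X\circ j$, and hence an equivalence on sections. The same argument for the suboperad of permutations in $\Tree$ shows that the conditions on underlying symmetric sequences correspond.
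\end{proof}

By Propositions \ref{ops} and \ref{restrict}, natural operad structures on $U$ over $\Op$ and over $\Opc$ are the same. From now on we use $\Op$.

\section{Functor calculus and natural operations on derivatives}

Let $\cF$ be the $\infty$-category of reduced finitary functors $\Top\to\Top$. We use the basic properties of Taylor towers and derivatives from \cite{Go}.

\subsection{Marked categories}\label{marked}
A \emph{marked category} is a pointed compactly generated $\infty$-category $\C$ with a compact object $y$. A morphism is a functor preserving colimits, compact objects and the marked object. Write $\Mk$ for the resulting $\infty$-category. The adjunction between $X\mapsto X\wedge y$ and $\Map_\C(y,-)$ defines a monad $T_y\in\cF$, naturally in $(\C,y)$, and we put
\[
\partial_n\Id_\C:=\partial_nT_y.
\]
The left adjoint preserves colimits and the right adjoint is finitary. So this is the spectrum of maps from $\Si y$ to the multilinear $n$-th derivative of $\Id_\C$ evaluated at $(\Si y,\dots,\Si y)$.

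For $(\Top,S^0)$ we get the usual derivatives of the identity. Marking $\Alg_\cO$ by the free algebra on $S$ defines a functor $j\colon\Op\to\Mk$. In this case
\[
T_y(X)=\Oi\bigvee_{n\geq1}(\cO[n]\wedge X^{\wedge n})_{h\Sigma_n},
\]
and we recover the derivatives used in \cite{Cl}, with their natural identification $\partial_n\Id_{\Alg_\cO}\simeq\cO[n]$. Thus the natural operad structures of Theorem \ref{main} are the natural operad structures on $U$.

\begin{lemma}\label{filter}
Let $G\in\cF$, and let $H$ be a reduced finitary functor from $\Top$ to $\Top$ or $\Spt$. Then $\partial_m(HG)$ has a finite filtration, natural in $H$ and $G$, whose $r$-th layer is
\[
\bigvee\partial_rH\wedge\partial_{m_1}(\Si G)\wedge\dots\wedge\partial_{m_r}(\Si G)\qquad(1\leq r\leq m).
\]
The wedge runs over partitions of $\{1,\dots,m\}$ into $r$ blocks, of sizes $m_1,\dots,m_r$.
\end{lemma}

\begin{proof}
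We have $P_m(HG)\simeq P_m((P_mH)G)$ by \cite[Proposition 3.1]{AC1}. Filter $P_mH$ by its Taylor tower. The $r$-th layer of $(P_mH)G$ is $(\partial_rH\wedge(\Si G)^{\wedge r})_{h\Sigma_r}$, or $\Oi$ of it. The $m$-th derivative of $(\Si G)^{\wedge r}$ is the wedge of the products $\bigwedge_j\partial_{m_j}(\Si G)$ over ordered partitions, and $\Sigma_r$ permutes these freely.
\end{proof}

Fix $n_1,\dots,n_k\geq1$. For functors $G\colon\cF^k\to\Spt$ and $G'\colon\Spt^k\to\Spt$, put
\[
\varepsilon(G)=\Nat(\partial_{n_1}F_1\wedge\dots\wedge\partial_{n_k}F_k,\,G),\qquad
\varepsilon'(G')=\Nat(A_1\wedge\dots\wedge A_k,\,G').
\]
Lemma \ref{formal}(ii) applies to both.

\begin{lemma}\label{right}
Let $G=\bigwedge_i\partial_{m_i}(\Si F_i)$. If some $m_i<n_i$, then $\varepsilon(G)\simeq*$. If $m_i=n_i$ for all $i$, then $\varepsilon(G)$ is a wedge of $\prod_in_i!$ copies of $S$.
\end{lemma}

\begin{proof}
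The functor $F\mapsto\partial_m(\Si F)$ preserves colimits, so it has a right adjoint $\Psi_m\colon\Spt\to\cF$. For finite $X$, the spectrum $\partial_m\Si\Map_*(X,-)$ is naturally dual to $X^{\wedge m}/\Delta^mX$, where $\Delta^mX$ is the fat diagonal \cite{Ar}. By the Yoneda lemma,
\[
\Psi_m(A)(X)\simeq\Oi(A\wedge X^{\wedge m}/\Delta^mX).
\]
The functor $\Si\Delta^mX$ is a finite colimit of functors $\Si X^{\wedge r}$ with $r<m$. Hence $\partial_n\Psi_m(A)$ is trivial for $n>m$, and is $(\Sigma_m)_+\wedge A$ for $n=m$. By Lemma \ref{formal}(i),
\[
\varepsilon(G)\simeq\Nat\Big(\bigwedge_i\partial_{n_i}\Psi_{m_i}(A_i),\ \bigwedge_iA_i\Big).
\]
Now apply Lemma \ref{formal}(iii).
\end{proof}

\begin{proposition}\label{compare}
If \eqref{weight} holds, restriction along $j\colon\Op\to\Mk$ is an equivalence
\[
\Nat(\partial_{n_1}\Id\wedge\dots\wedge\partial_{n_k}\Id,\partial_N\Id)\xrightarrow{\ \sim\ }\Nat(U_{n_1}\wedge\dots\wedge U_{n_k},U_N).
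\]
\end{proposition}

\begin{proof}
\emph{Step 1: the universal examples.} Given $(F_1,\dots,F_k)\in\cF^k$, put $F=\bigvee_iF_i$. Let $\C_F$ be the $\infty$-category of based spaces $X$ with a map $F(X)\to X$. Its forgetful functor to $\Top$ is a conservative finitary right adjoint. So $\C_F$ is compactly generated, and it is marked by the free object on $S^0$.

Passing to right adjoints, a morphism from $\C_F$ to $(\C,y)$ is a lift of $\Map_\C(y,-)$ to $\C_F$. This is a map $F\circ\Map_\C(y,-)\to\Map_\C(y,-)$, or equivalently a map $F\to T_y$. So we have a left adjoint to $(\C,y)\mapsto(T_y,\dots,T_y)$. If $T$ denotes the monad of $\C_F$, Lemma \ref{formal}(i) identifies the source of our map with $\varepsilon(\partial_NT)$.

The free object on $X$ is the initial algebra for the endofunctor $X\vee F(-)$. The structure map of an initial algebra is invertible, so
\begin{equation}\label{rec}
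\Si T\simeq\Si\vee\bigvee_i(\Si F_i)\circ T.
\end{equation}

Likewise, let $T'(X)$ be the free $\cO_A$-algebra on $\Si X$, with $\cO_A$ as in the proof of Proposition \ref{ops}. The target of our map is $\varepsilon'(\partial_NT')$, and
\begin{equation}\label{recprime}
T'\simeq\Si\vee\bigvee_iA_i\wedge(T')^{\wedge n_i}.
\end{equation}

\emph{Step 2: the restriction map.} Put $H_i(X)=A_i\wedge(\Si X)^{\wedge n_i}$, and define $\Lambda\colon\Spt^k\to\cF^k$ by $\Lambda(A)=(\Oi H_i)_i$. We have $\partial_{n_i}H_i\simeq(\Sigma_{n_i})_+\wedge A_i$. Including the summands indexed by the identity permutations gives a map $\varepsilon(G)\to\varepsilon'(G\circ\Lambda)$ for every $G$.

When $F_i=\Oi H_i$, the space $\Oi T'(X)$ is an object of $\C_F$ under $X$. This gives a map $\kappa\colon\Si T\to T'$. Under \eqref{rec} and \eqref{recprime}, $\kappa$ is the identity on $\Si$, and on the $i$-th summand it is
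\begin{equation}\label{kappa}
(\Si\Oi H_i)\circ T\to H_i\circ T=A_i\wedge(\Si T)^{\wedge n_i}\xrightarrow{\ \kappa\ }A_i\wedge(T')^{\wedge n_i}.
\end{equation}
The map $T\to\Oi T'$ is the mate, under the two adjunctions of Step 1, of the natural maps $\Oi(\cO[n_i]\wedge X^{\wedge n_i})\to T_y(X)$ for $(\C,y)=j(\cO)$. So restriction along $j$ is the composite
\[
\varepsilon(\partial_NT)\to\varepsilon'(\partial_NT\circ\Lambda)\to\varepsilon'(\partial_NT').
\]

Consider triples consisting of $G\colon\cF^k\to\Spt$, $G'\colon\Spt^k\to\Spt$ and a map $G\circ\Lambda\to G'$. They form a stable symmetric monoidal $\infty$-category. Call a triple \emph{good} if $\varepsilon(G)\to\varepsilon'(G')$ is an equivalence, and \emph{null} if both spectra vanish. Both classes are thick. Omitting the evident maps from the notation, put
\[
f_{i,m}=(\partial_m\Si F_i,\ \partial_mH_i),\qquad z_m=(\partial_m\Si T,\ \partial_mT'),\qquad t=(\partial_NT,\ \partial_NT').
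\]
We must show that $t$ is good. Give $f_{i,m}$ and $z_m$ weight $m-1$, and add weights under smash products.

\emph{Step 3: monomials in the $f_{i,m}$.} By Lemma \ref{formal}(ii), $f_{i,m}\wedge f_{i,m'}\wedge h$ is null for any triple $h$. So is a monomial in the $f$'s that omits some index $i$.

Now consider $\bigwedge_if_{i,m_i}$. If some $m_i<n_i$, it is null by Lemma \ref{right} and because $\partial_{m_i}H_i\simeq*$. If all $m_i=n_i$, both $\varepsilon(G)$ and $\varepsilon'(G')$ are wedges of $\prod_in_i!$ copies of $S$. The maps $\partial_{n_i}F_i\to\partial_{n_i}\Si F_i$, composed with permutations, are carried to a basis of $\pi_0\varepsilon'(G')$. So the triple is good.

By \eqref{weight}, monomials in the $f$'s of weight $N-1$ are therefore good, and those of smaller weight are null.

\emph{Step 4: monomials in the $z_m$.} Apply Lemma \ref{filter} to \eqref{rec}. The first map in \eqref{kappa} respects the filtrations by naturality. For $H_i\circ T$ only the layer $r=n_i$ is nontrivial, and there the second map is induced by $\kappa$. Hence $z_m$ is a finite extension of the unit triple (if $m=1$) and of triples
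\[
f_{i,r}\wedge z_{m_1}\wedge\dots\wedge z_{m_r},\qquad m_1+\dots+m_r=m.
\]
All of these have weight $m-1$.

Given a monomial in the $z$'s, substitute repeatedly until each term has either no factor $z$ or more than $k$ factors $f$. This takes finitely many steps. Terms of the second kind repeat an index $i$, so they are null. By Step 3, $z_N$ is good, and monomials in the $z$'s of weight less than $N-1$ are null.

Finally, apply Lemma \ref{filter} with $H=\Id_{\Top}$ and $G=T$. The fiber of $t\to z_N$ has trivial second component. Its first component is a finite extension of functors
\[
\partial_r\Id_{\Top}\wedge\partial_{m_1}\Si T\wedge\dots\wedge\partial_{m_r}\Si T,\qquad r\geq2,\quad m_1+\dots+m_r=N.
\]
The spectrum $\partial_r\Id_{\Top}$ is finite \cite{Jo}, and the remaining factor has weight $N-r<N-1$. So this fiber is null, and $t$ is good.
\end{proof}

\section{Natural actions of the unary operations}

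Let $D$ be a natural operad structure on $U$, and identify each functor $D[n]=D(-)[n]$ with $U_n$. By Proposition \ref{ops}, the homotopy class of each structure map of $D$ is an integer combination of trees. Such a combination can be evaluated in any operad of abelian groups. An identity between combinations holds exactly when it holds in free operads, where distinct trees are linearly independent. We draw roots at the bottom and write $ab=a\circ b$ for unary operations.

\begin{proposition}\label{discrete}
The identifications $D[n]\simeq U_n$ can be chosen, disregarding equivariance, so that the following maps are homotopic to those of $U$: the unit and product of $D[1]$, the left action of $D[1]$ on $D[n]$, and the right action of $D[1]^{\wedge n}$ on $D[n]$.
\end{proposition}

\begin{proof}
The product on $D[1]$ has the form $\alpha ab+\beta ba$, and the unit is $u\cdot1$, with $\alpha,\beta,u\in\Z$. The coefficient of $bac$ in the associative law gives $\alpha\beta=0$. The unit law gives $u(\alpha+\beta)=1$. After a change of sign, the unit is $1$ and the product is $ab$ or $ba$.

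Any operation combining a unary $a$ with an $n$-ary $x$ has a unique expression
\[
a\circ(e_0x)+\sum_{j=1}^n(e_jx)\circ_ja,\qquad e_j\in\Z[\Sigma_n].
\]
Suppose that it is a left action $a\cdot x$ of the ring $\cO[1]$. Then $(ab)\cdot x$ contains the terms $(e_jx)\circ_j(ab)$, in which $a$ lies between $x$ and $b$. No such tree occurs in $a\cdot(b\cdot x)$. Thus $e_j=0$ for $j\geq1$, and the unit law gives $e_0=1$. So the only natural left action is the standard one.

If the product on $D[1]$ were $ba$, the two inputs of $D[2]$ would give two commuting left actions of $\cO[1]$. Both would be $a\circ x$, and these do not commute. Hence the product is $ab$, and the left action on $D[n]$ is standard.

For a right action $x\cdot a$, the terms $a\circ b\circ(e_0x)$ of $x\cdot(ab)$ cannot occur in $(x\cdot a)\cdot b$. So $e_0=0$. The combined right action of $a=(a_1,\dots,a_n)$ on $D[n]$ therefore involves only trees with root $x$. Write it as
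\begin{equation}\label{action}
x\cdot a=\sum_{\sigma\in\Sigma_n}\sigma\big((\psi_\sigma x)\circ(a_1,\dots,a_n)\big)+(\text{trees with two $a_i$ on one branch}).
\end{equation}
Here $\psi_\sigma\in\Z[\Sigma_n]$, and the $\sigma$-th summand collects the trees in which each $a_i$ lies on the branch of leaf $\sigma(i)$. Collect the trees with this same property in the identity $(x\cdot b)\cdot a=x\cdot(ba)$, and then set every $a_i=1$. We find that each $\psi=\psi_\sigma$ satisfies
\begin{equation}\label{intertwine}
\psi(x\cdot b)=(\psi x)\circ(b_1,\dots,b_n).
\end{equation}

Evaluate in the endomorphism operad of a $d$-dimensional vector space $V$ over a field. Since $x$ is always the root, \eqref{action} reads $x\cdot a=x\circ\rho(a)$ for a unital algebra map
\[
\rho\colon\End(V)^{\otimes n}\to\End(V^{\otimes n}).
\]
The source is simple, so $\rho$ has rank $d^{2n}$. A tree with two $a_i$ on one branch contributes a linear map of rank at most $d^{2n-2}$, and the number of trees does not depend on $d$. Taking $d$ large shows that some $\psi_\sigma$ is nonzero. Divide it by the greatest common divisor of its coefficients. This gives a solution $\psi$ of \eqref{intertwine} that is nonzero modulo every prime $p$.

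Now take $V$ over $\mathbf F_p$ with $d\geq n$. Write $\psi x=x\circ\bar\psi$, where $\bar\psi$ is the corresponding combination of permutations of $V^{\otimes n}$. Equation \eqref{intertwine} says that $\rho(b)\bar\psi=\bar\psi b$ for all $b\in\End(V^{\otimes n})$. The kernel of $\bar\psi$ is thus invariant under all endomorphisms, so $\bar\psi$ is zero or invertible. Since $V^{\otimes n}$ has the regular representation as a summand, $\bar\psi$ is nonzero, and $\psi$ is a unit of $\mathbf F_p[\Sigma_n]$.

This holds for all $p$, so $\psi$ is a unit of $\Z[\Sigma_n]$. Change the identification $D[n]\simeq U_n$ by $\psi$. By \eqref{intertwine} the right action becomes standard, and the left action is unchanged.
\end{proof}

\section{Hochschild complexes of trees}

Let $R=U_1$, a ring in $\Fun(\Op,\Spt)$, and put $R_N=R\wedge(R^{\mathrm{op}})^{\wedge N}$. Then $U_N$ is an $R_N$-module.

\subsection{The complex of a tree}\label{complex}
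Let $T$ be a tree with $N$ leaves in which each vertex has at least two inputs. We allow the tree without vertices, and we count the leaves and the root among the edges. Let $U_T$ be the smash product of the $U_n$ indexed by the vertices of $T$, formed over one copy of $R$ for each inner edge. If $T$ has no vertices, let $U_T=R$. Composition is a map of $R_N$-modules $U_T\to U_N$.

Given integers $k_e\geq0$, one for each edge $e$, form $T(k)$ by inserting $k_e$ unary vertices in $e$. This cuts $e$ into \emph{segments}, numbered $0,\dots,k_e$ from the bottom. Taking a bar construction along each edge resolves $U_T$ by a multisimplicial $R_N$-module. In degree $k$ it is free on the smash product of the $U_n$ indexed by the vertices of $T(k)$. By Proposition \ref{ops},
\begin{equation}\label{tot}
\Nat_{R_N}(U_T,U_N)\simeq\Tot\Si_+X^\bullet,
\end{equation}
where $X^k$ is the set of all trees with $N$ numbered leaves that can be built from the vertices of $T(k)$. Let $C(T)$ be the total cochain complex of $\Z[X^\bullet]$.

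\begin{lemma}\label{acyclic}
The complex $C(T)$ is chain homotopy equivalent to $\Z$, generated by $T$ in degree $0$.
\end{lemma}

\begin{proof}
A tree in $X^k$ is obtained from $T(k)$ by joining the lower end of each segment $s$ to the upper end of a segment $\pi(s)$. So $X^k$ is the set of those permutations $\pi$ of the segments for which the result is a tree.

The $i$-th coface in direction $e$ inserts a new segment in position $i$ of $e$, and extends $\pi$ by fixing it. Indeed, it either replaces a unary vertex by a composite of two, or lets a new unary vertex act at one end of $e$. Inserting or deleting a fixed segment does not affect whether the result is a tree.

Consequently $C(T)$ splits according to the numbers $m_e$ of moved segments in the edges $e$, together with the permutation of the moved segments. Each summand is a tensor product $\bigotimes_eC_{m_e}$. Here $C_m$ has the $m$-element subsets of $\{0,\dots,k\}$ as its basis in degree $k$, and its differential is the alternating sum of the usual cofaces. The complex $C_0$ is
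\[
\Z\xrightarrow{0}\Z\xrightarrow{1}\Z\xrightarrow{0}\cdots,
\]
which is homotopy equivalent to $\Z$.

For $m\geq1$, record a subset by the lengths $g_0,\dots,g_m\geq0$ of its gaps. There are $g_l+1$ consecutive cofaces that lengthen the $l$-th gap, and their signs alternate. So, up to a shift and signs, $C_m$ is the tensor product of $m+1$ copies of the contractible complex
\[
\Z\xrightarrow{1}\Z\xrightarrow{0}\Z\xrightarrow{1}\cdots.
\]
Thus only the summand in which $\pi$ is the identity survives.
\end{proof}

\begin{corollary}\label{scalar}
Evaluation at $\Com$ is an equivalence $\Nat_{R_N}(U_T,U_N)\to\Map(S,S)=S$.
\end{corollary}

\begin{proof}
The spectral sequence of \eqref{tot} has $E_2^{s,t}=H^s(C(T)\otimes\pi_tS)$, which is concentrated on the line $s=0$. It converges completely, so the composition map generates $\Nat_{R_N}(U_T,U_N)$ freely. At $\Com$ the composition map is the identity of $S$.
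\end{proof}

\begin{proposition}\label{coherent}
Let $D$ be a natural operad structure on $U$. The space of ring maps $R\to D[1]$ is contractible, and these maps are equivalences. For every $n\geq2$, the resulting $R_n$-module $D[n]$ is equivalent to $U_n$.
\end{proposition}

\begin{proof}
Use the identifications of Proposition \ref{discrete}. Since $\pi_0\Nat(R,R)=\Z$, the identity is the only homotopy class $R\to D[1]$ that preserves the unit. It is multiplicative up to homotopy.

We lift it by Bousfield's obstruction theory \cite{Bo}, applied to a monadic resolution as in \cite{JN}. Let $\mathbb T$ be the tensor algebra monad. The space of ring maps is $\Tot Y^\bullet$, where $Y^s$ is the component determined by the identity in
\[
\Map_{\mathrm{ring}}(\mathbb T^{s+1}R,D[1])\simeq\Oi\Nat(\mathbb T^sR,D[1]).
\]
Each $Y^s$ is connected and simple. By induction up the Postnikov tower, $\Tot Y^\bullet$ is contractible if $H^s(\pi_tY^\bullet)=0$ for all $s\geq0$ and $t\geq1$.

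To compute these groups, work in the abelian category of right modules over the unital associative operad in abelian groups. Let $\bar R$ be the regular module, with $\bar R[n]=\Z[\Sigma_n]$. It is an associative algebra for the tensor product of right modules, and its tensor powers are projective. By Proposition \ref{ops},
\[
\pi_t\Nat(R^{\wedge n},R)=\operatorname{Hom}(\bar R^{\otimes n},\bar R\otimes\pi_tS).
\]
Thus $\pi_tY^s$ is the group of derivations $\mathbb T^{s+1}\bar R\to\bar R\otimes\pi_tS$, or equivalently of bimodule maps out of $\bar R\otimes\mathbb T^s\bar R\otimes\bar R$.

These projective bimodules resolve the kernel of $\bar R\otimes\bar R\to\bar R$. Indeed, exactness is tested on underlying symmetric sequences, where $\bar R$ is a free algebra and its monadic resolution has an extra degeneracy. The truncated bar complex is a second projective resolution of the same kernel. Hence, for the tree $T$ without vertices, $H^s(\pi_tY^\bullet)$ is $H^{s+1}(C(T)\otimes\pi_tS)$ when $s\geq1$, and is the group of $1$-cocycles when $s=0$. All of these vanish, by Lemma \ref{acyclic} and because the differential out of degree $0$ is zero. This proves the first assertion.

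For the second, compute $\Nat_{R_n}(U_n,D[n])$ with the resolution of Section \ref{complex} for the tree $T$ with one vertex. The $E_1$-page and its differential depend only on the homotopy classes of the actions on $D[n]$. By Proposition \ref{discrete}, the $E_2$-page is again $H^s(C(T)\otimes\pi_tS)$. It is concentrated on $s=0$, so the identity $U_n\to D[n]$ lifts to a module map.
\end{proof}

\section{Operad structures on the derivatives of the identity}

\subsection{Proof of Theorem \ref{main}(a)}\label{pfa}
Let $\cE'$ be any operad whose underlying symmetric sequence is equivalent to $\Com$. Then $\cE'\wedge U$ is a natural operad structure, with value $\cE'$ at $\Com$. We claim that evaluation at $\Com$ is an equivalence
\begin{equation}\label{ev}
\Map(D,\cE'\wedge U)\to\Map(\cE,\cE').
\end{equation}
By Proposition \ref{coherent}, we may identify $D[1]$ and $(\cE'\wedge U)[1]$ with $R$, and the space of ring maps between them is contractible. So the source of \eqref{ev} is the space of operad maps under $R$.

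Operads $\cP$ in $\Fun(\Op,\Spt)$ with $\cP[1]=R$ are monadic over sequences $(X[n])_{n\geq2}$ of $R_n$-modules. The free functor is
\[
\Free_R(X)[N]=\bigvee_TX_T\qquad(N\geq2).
\]
Here $T$ runs over trees with numbered inputs and $N$ numbered leaves in which each vertex has at least two inputs, and $X_T$ is defined like $U_T$. This is the formula for a free monoid in $R$-bimodules under $\circ_R$, applied after inducing up to $\Sigma_n$; see \cite[\S3.4.1]{HA} and \cite[Appendix B]{BCN}.

Call $X$ \emph{arboreal} if each $X[n]$ is a finite wedge of modules $U_T$. Substitution of trees shows that $\Free_R$ preserves arboreal sequences. By Proposition \ref{coherent}, $D$ is arboreal, and hence so is each $\Free_R^sD$. The monadic resolution of $D$ identifies the source of \eqref{ev} with
\[
\Tot\prod_{n\geq2}\Map_{R_n}\big((\Free_R^\bullet D)[n],\ \cE'[n]\wedge U_n\big).
\]
Evaluation at $\Com$ carries this resolution to the monadic resolution of $\cE$. Since $\cE'[n]\simeq S$, Corollary \ref{scalar} shows that it induces an equivalence in each cosimplicial degree. This proves the claim.

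Take $\cE'=\cE$, and lift the identity of $\cE$ to a map $D\to\cE\wedge U$. In each arity this is a module map between two copies of $U_n$, and it is an equivalence at $\Com$. By Corollary \ref{scalar} it is multiplication by a unit of $\pi_0S$, so it is an equivalence. Thus every natural structure has the form $\cE\wedge U$. By \eqref{ev}, evaluation at $\Com$ is fully faithful, and it is essentially surjective. \qed

\medskip
For part (b) we need to recognize $\Com$. The following lemma is a consequence of Lurie's theory of quasi-units, and we claim no originality for it.

\begin{lemma}\label{com}
Let $\cE\in\Op$ have $\cE[n]\simeq S$ for all $n\geq1$, and suppose that all its partial compositions are equivalences. Then $\cE\simeq\Com$.
\end{lemma}

\begin{proof}
Let $\cP[n]\subset\Oi\cE[n]$ be the union of the two components that generate $\pi_0$. This is a suboperad, and composing with any of its points, on either side, is an equivalence. So the $\infty$-operad associated with $\cP$ is a nonunital symmetric monoidal $\infty$-groupoid. Its underlying space $B\cP[1]$ is connected, and tensoring with its object $x$ is an equivalence.

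Since $x\otimes x\simeq x$, this equivalence is idempotent, hence homotopic to the identity. So $x$ is a quasi-unit. A quasi-unital commutative algebra in spaces is unital \cite[\S5.4.4]{HA}. The unit object is a commutative algebra, which gives a map from the nonunital commutative operad in spaces to $\cP$. Its adjoint $\Com\to\cE$ is an equivalence in each arity.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}\label{pfb}
If $\cO[1]\simeq S$, the stabilization of $\Alg_\cO$ is $\Spt$ and $\Si\Oi Y\simeq(I\circ_\cO I)\circ Y$; see \cite[\S4]{Cl} and \cite[Proposition 3.28]{BCN}. Thus $\partial_*(\Si\Oi)\simeq I\circ_\cO I$, and (i) implies (iii).

Assume (iii), and let $\cO$ be free on a copy of $S$ in arity $2$. Then $(I\circ_\cO I)[n]\simeq*$ for $n\geq3$. For a connective operad $\cP$ with $\cP[1]\simeq S$ and $n\geq2$, the bar filtration identifies $\pi_1(I\circ_\cP I)[n]$ with the indecomposables of $\pi_0\cP$ in arity $n$. So $\pi_0D(\cO)=\pi_0\cE\otimes\pi_0\cO$ is generated by binary operations. The map $\cO\to\Com$ makes $\pi_0\cE$ a quotient of this operad, which gives (ii).

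Assume (ii), and let $\mu$ generate $\pi_0\cE[2]$. The symmetric groups act trivially on $\pi_0\cE$. So $\mu$ is commutative, and it is associative because $\mu\circ_1\mu$ and $\mu\circ_2\mu$ differ by a permutation. The resulting map $\pi_0\Com\to\pi_0\cE$ is surjective, hence bijective. Lemma \ref{com} gives $\cE\simeq\Com$, and (i) follows from part (a). \qed

\subsection{Proof of Theorem \ref{main}(c)}\label{pfc}
By Proposition \ref{compare}, Proposition \ref{restrict} applies to $j\colon\Op\to\Mk$ and the symmetric sequence $\partial_*\Id$. So restriction is an equivalence from natural operad structures on $\partial_*\Id_\C$ to natural operad structures on $\partial_*\Id_{\Alg_\cO}$. \qed

\subsection{The canonical structure}
Let $D_{\mathrm{can}}\colon\Mk\to\Op$ be the extension of $U$ given by part (c). By parts (a) and (c), the natural operad structures on $\partial_*\Id_\C$ are exactly the functors $\cE\wedge D_{\mathrm{can}}$.

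Blans and Blom \cite[Theorem 3.3.2]{BB1} make $\partial_*$ a lax functor of $(\infty,2)$-categories. In particular it takes monads on $\Top$ to operads. Applied to the monads $T_y$, it gives a natural operad structure $D_{\mathrm{BB}}$ on $\Mk$.

\begin{corollary}\label{BB}
There is a natural equivalence $D_{\mathrm{can}}\simeq D_{\mathrm{BB}}$. In particular, $D_{\mathrm{can}}(\Top,S^0)$ is the spectral Lie operad.
\end{corollary}

\begin{proof}
Let $M$ be the free $\Com$-algebra monad on $\Spt$. By the chain rule \cite[Theorem 4.4.7]{BB1}, the maps
\[
\partial_*\Oi\circ\partial_*M\circ\partial_*\Si\to\partial_*(\Oi M\Si),\qquad
\partial_*\Si\circ\partial_*\Oi\to\partial_*\Id_{\Spt}
\]
are equivalences. Here $\partial_*\Si\simeq\partial_*\Oi\simeq I$, and the second map is induced by the counit. Associativity and naturality of the lax structure then identify the multiplication of $\partial_*(\Oi M\Si)$ with that of $\partial_*M$, up to homotopy.

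The operad $\partial_*M$ is $\Com$ by \cite[Appendix A]{BB2}. So $D_{\mathrm{BB}}\circ j$ satisfies condition (ii) of Theorem \ref{main}(b), and parts (b) and (c) give the equivalence. The value of $D_{\mathrm{BB}}$ at $(\Top,S^0)$ is the spectral Lie operad by \cite[\S5]{BB2}.
\end{proof}

We close with two examples. If $\cO[1]\simeq S$ and $g$ is a $\Sigma_2$-equivariant self-map of $\cO[2]$, then $g$ is an endomorphism of the truncation $\tau_2\cO$ to arities at most $2$. Let $g^*\cO$ be the pullback of $\cO\to\tau_2\cO$ along $g$. It has the same symmetric sequence as $\cO$, and $g$ is applied to each binary operation before composing.

\begin{example}\label{twists}
For $d\geq1$, let $\cE_d=d^*\Com$. The decomposables have index $d^2$ in $\pi_0\cE_d[3]$. So the natural structures $\cE_d\wedge\cO$ are pairwise inequivalent, and only $d=1$ gives $\cO$.
\end{example}

\begin{example}\label{sharp}
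Parts (a) and (b) fail for structures that are natural only in operads with $\cO[1]\simeq S$. Let $\tau$ generate $\Sigma_2$. The norm $1+\tau$ is a natural equivariant self-map of $\cO[2]$, and hence so is $g=3-(1+\tau)$. Put $D(\cO)=g^*\cO$.

On $\Com[2]$ the map $g$ has degree $1$, so $D(\Com)\simeq\Com$. For the associative operad $\Ass$, the image of $g$ on $\pi_0\Ass[2]\otimes\mathbf F_3$ is spanned by one symmetric element. The decomposables therefore have dimension at most $3$ in the $6$-dimensional space $\pi_0D(\Ass)[3]\otimes\mathbf F_3$. Thus $D(\Ass)\not\simeq\Ass$.
\end{example}

\end{document}
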